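\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\G}{\mathcal{G}}

\title{How Many Players Need to Roll the Dice?\\ Nash Equilibria in Random Multiplayer Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider games with $p\ge 3$ players and $n$ actions per player, whose payoffs are drawn independently from a Gaussian or a uniform distribution. In the worst case, computing an exact Nash equilibrium of a multiplayer game is FIXP-complete, and every equilibrium may be irrational. We show that in a random game an exact equilibrium can be found in expected time $O(pn^p)$. This is linear in the size of the game, uniformly in $p$ and $n$. The reason is that, with overwhelming probability, some equilibrium has only two players randomizing, each over a few actions. Such equilibria arise from pairs of empty caps in random point sets. We count these caps, and bound their correlations, for supports of size up to order $\ln n/\ln\ln n$.
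\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the average-case complexity of Nash equilibria. A \emph{random game} has $p$ players, each with action set $[n]$. Its $N=pn^p$ payoffs $u_l(\omega)$, for $l\in[p]$ and $\omega\in[n]^p$, are independent copies of a random variable $Y$. As in the work of B\'ar\'any, Vempala and Vetta~\cite{BVV}, $Y$ is either Gaussian or uniform on an interval. Since the payoffs are real numbers, time is measured in arithmetic operations and comparisons.

B\'ar\'any et al.\ treated two players. They showed that, with probability $1-O(1/\ln n)$, there is an equilibrium with supports of size two, which a simple search will find. They asked whether random games can be solved in \emph{expected} polynomial time; see~\cite{CLVZ} for the history of this question. That is a much stronger requirement. Games on which the search fails must be passed to an exponential-time method, so failure has to be exponentially rare.

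We settle the question for every number of players $p\ge3$. Here the worst case has an additional, algebraic difficulty. All equilibria may be irrational~\cite{Nash}, and finding one exactly is FIXP-complete~\cite{EY}. On average, however, solving the game costs no more than reading it.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that finds an exact Nash equilibrium of every game with $p\ge3$ players and $n\ge2$ actions per player, and whose expected running time on a random game is $O(N)$. The implied constant depends on neither $p$ nor $n$.
\end{theorem}

Behind the algorithm is a structural fact. Call a player who randomizes a \emph{mixer}. A large random game has no pure equilibrium with probability about $1/e$~\cite{Dresher,RS}. Almost surely it has no equilibrium with exactly one mixer, as that would require a tie. Two mixers, it turns out, nearly always suffice. Put $k_n=\lceil 3\ln n/\ln\ln n\rceil$.

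\begin{theorem}\label{thm:structure}
There are constants $c>0$ and $n_0$ such that the following holds for all $p\ge3$, $n\ge n_0$ and $2\le k\le k_n$. With probability at least
\[
1-\exp\Big(-\min\big\{(c\ln n)^{k-1},\ n^{3/2}\big\}\Big),
\]
a random game has an equilibrium in which players $1$ and $2$ each mix over exactly $k$ actions and all other players use pure strategies.
\end{theorem}

Theorem~\ref{thm:players} is a companion result for many players, and it includes the case $n=2$. Together they show that, with probability tending to one as $N\to\infty$, the algorithm returns an equilibrium with two mixers. Its probabilities are then rational functions of the payoffs.

In Section~\ref{sec:geometry} we describe equilibria with two mixers in terms of empty caps, and Section~\ref{sec:tools} collects our probabilistic tools. We bound the expected number of these equilibria from below in Section~\ref{sec:lower}, and the probability that there are none from above in Section~\ref{sec:upper}. The algorithm is given in Section~\ref{sec:time}.

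Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. Positive affine maps of the payoffs preserve equilibria. So we take $Y$ to be standard Gaussian or uniform on $[-1,0]$, and we write $f$ for its density.

\subsection{Background and Related Work}

Computing even an approximate equilibrium is PPAD-complete, as shown by Daskalakis, Goldberg and Papadimitriou~\cite{DGP} and, for two players, by Chen, Deng and Teng~\cite{CDT}. Exact equilibria of multiplayer games can be found in exponential time using real algebraic geometry; see Lipton and Markakis~\cite{LM}. In practice, searching small supports first works well, as Porter, Nudelman and Shoham~\cite{PNS} observed experimentally.

Much of the literature on random games concerns pure equilibria, from Goldberg, Goldman and Newman~\cite{GGN} and Dresher~\cite{Dresher} to Rinott and Scarsini~\cite{RS} and Amiet et al.~\cite{ACSZ}. McLennan~\cite{McL} and McLennan and Berg~\cite{MB} studied the expected number of mixed equilibria. Those first-moment results do not show that an equilibrium of small support is likely to exist.

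The closest earlier work is~\cite{BVV}, from which we take the correspondence between supports and facets of random polytopes. Collevecchio, Lugosi, Vetta and Zhang~\cite{CLVZ} obtained expected polynomial time for two-player win-lose games at nearly all densities. Our algorithm shares their outline: search small supports, control the failure probability with a correlation inequality, and fall back on a general method. Both papers concern two players. For $p\ge3$ and continuous payoffs, we know of no earlier polynomial-time algorithm that finds an exact equilibrium even with probability tending to one.

Exponential tilting has long been used to study random polytopes in high dimension; see Dyer, F\"uredi and McDiarmid~\cite{DFM} and B\'ar\'any and P\'or~\cite{BP}. Brazitikos and Pafis~\cite{BrP} recently combined it with the Blaschke--Petkantschin formula and an estimate for random simplices to count facets. Our first-moment calculation is of the same kind.

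\section{The Geometry of Equilibria with Two Mixers}\label{sec:geometry}

Fix $k\ge2$. A \emph{box} is a set of action profiles of the form
\[
\alpha=\{\omega:\ \omega_i\in S,\ \omega_j\in T,\ \omega_l=z_l\text{ for all }l\ne i,j\},\qquad i<j,\quad |S|=|T|=k.
\]
Players $i$ and $j$ are its mixers, and the others are its \emph{outsiders}. Keep the outsiders at $z$. Let $A$ be the $n\times k$ matrix of payoffs to $i$, with a row for each action of $i$ and a column for each action in $T$. Let $B$ be the $n\times k$ matrix of payoffs to $j$, with a row for each action of $j$ and a column for each action in $S$. The \emph{cores} of $\alpha$ are the $k\times k$ submatrices $A_S$ and $B_T$ formed by the rows in $S$ and in $T$.

We view rows as points of $\R^k$. A $k\times k$ matrix is \emph{positive} if its rows are affinely independent and span a hyperplane $\{\xi:\langle y,\xi\rangle=v\}$, where $y$ is a probability vector with positive entries. We call $y$ its \emph{weights} and $\{\xi:\langle y,\xi\rangle\ge v\}$ its \emph{cap}.

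\begin{lemma}\label{lem:geometry}
Let the cores $A_S$ and $B_T$ be positive, with weights $y$ and $x$ respectively. Suppose that
\begin{enumerate}
\item[(i)] the cap of $A_S$ contains no other row of $A$, and the cap of $B_T$ contains no other row of $B$;
\item[(ii)] for each outsider $l$, the action $z_l$ is the unique best response when $i$ plays $x$ on $S$, $j$ plays $y$ on $T$, and the other outsiders follow $z$.
\end{enumerate}
Then $(x,y,z)$ is a Nash equilibrium. Given $\alpha$, it can be computed and verified in time $O(k^2pn)$.
\end{lemma}
\begin{proof}
Against $(y,z)$, all actions in $S$ earn player $i$ the same amount $v$, and by (i) every other action earns less. Player $j$ is symmetric, and (ii) covers the outsiders. By positivity, the linear system $A_Sy=v\mathbf 1$, $\sum_r y_r=1$ has a unique solution, and likewise for $x$. Solving these systems takes time $O(k^3)$. Each of the $pn$ pure strategies is then evaluated in time $O(k^2)$.
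\end{proof}

To \emph{test} a box is to solve these two systems and, if their solutions are unique, to check whether they give an equilibrium.

We will count only well-behaved cores. Let $\G$ be a Borel family of positive $k\times k$ matrices that is closed under permutations of rows and of columns. Let $E_\alpha$ be the event that both cores of $\alpha$ lie in $\G$ and that (i) and (ii) hold. For an $n\times k$ matrix of independent copies of $Y$, define
\begin{align*}
\gamma&=\Pr[\text{the first $k$ rows form a matrix in }\G],\\
\pi&=\Pr[\text{the first $k$ rows form a matrix in $\G$ whose cap contains no other row}],
\end{align*}
and put $F=\binom nk\pi$.

\begin{corollary}\label{cor:mean}
We have $\Pr[E_\alpha]=\pi^2n^{-(p-2)}$. Hence, for each pair of mixers, the expected number of events $E_\alpha$ that occur is $F^2$.
\end{corollary}
\begin{proof}
The matrices $A$ and $B$ are independent. Given these, the $n$ actions of an outsider have independent, identically distributed, continuous expected payoffs. So the outsiders satisfy (ii) independently, each with probability $1/n$. There are $\binom nk^2n^{p-2}$ boxes for each pair of mixers.
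\end{proof}

An \emph{$l$-line} is a set of $n$ profiles that agree outside coordinate $l$. The event $E_\alpha$ involves the payoffs of player $l$ only on the $l$-lines that meet $\alpha$. Call two distinct boxes \emph{adjacent}, written $\alpha\sim\beta$, if they contain profiles that differ in at most one coordinate. Boxes that are distinct and not adjacent involve disjoint sets of payoffs. Thus $\sim$ is a \emph{dependency graph}: two disjoint sets of events with no edge between them are independent.

\section{General Tools for Bounding the Failure Probability}\label{sec:tools}

Our main tool is Janson's form of an inequality of Suen~\cite{Suen}.

\begin{theorem}[{\cite[Theorem 3]{Janson}}]\label{thm:suen}
Let $\sim$ be a dependency graph for finitely many events $E_\alpha$. Put
\[
\mu=\sum_\alpha\Pr[E_\alpha],\qquad \delta=\max_\alpha\sum_{\beta\sim\alpha}\Pr[E_\beta],\qquad \Delta=\sum_{\{\alpha,\beta\}:\,\alpha\sim\beta}\Pr[E_\alpha\cap E_\beta].
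\]
Then the probability that no $E_\alpha$ occurs is at most
$\exp\big(-\min\big\{\frac{\mu^2}{8\Delta},\frac{\mu}{6\delta},\frac\mu2\big\}\big)$.
\end{theorem}

We also use standard facts about log-concave distributions. Log-concavity is preserved by products, affine maps, exponential tilts and conditioning on a hyperplane. A real log-concave variable $Z$ has a nondecreasing hazard rate. If its standard deviation is $s>0$ and its density is $f_Z$, then by~\cite[Lemmas 5.4 and 5.5]{LV},
\begin{equation}\label{eq:lc}
\sup f_Z\le\frac1s,\qquad f_Z(\E Z)\ge\frac1{8s},\qquad \Pr[Z\ge\E Z]\ge\frac1e.
\end{equation}
The first bound gives $\E|Z|\ge s/4$. As $\E|Z|\ge|\E Z|$, it follows that $\|Z\|_2\le5\|Z\|_1$.

The next lemma controls a Jacobian in Section~\ref{sec:lower}. A similar estimate appears in~\cite{BrP}.

\begin{lemma}\label{lem:simplex}
Let $Z_1,\dots,Z_k\in\R^{k-1}$ be independent, with a common log-concave density bounded by $8$. Let $V$ be the absolute determinant of the matrix with rows $(Z_i,1)$. Then
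$c^k\sqrt{k!}\le\|V\|_2\le5^k\|V\|_1$.
\end{lemma}
\begin{proof}
Expanding the determinant gives $\E V^2=k!\det\operatorname{Cov}(Z_1)$. The entropy of $Z_1$ is at least $-\ln8$, and at most that of a Gaussian with the same covariance. So $\det\operatorname{Cov}(Z_1)\ge(2\pi e)^{-(k-1)}/64$, where in this formula $\pi$ is the usual constant. This proves the first inequality.

The determinant is affine in each $Z_i$. Hence, with the other rows fixed, its $L^2(Z_1)$ norm is at most $5$ times its $L^1(Z_1)$ norm. By Minkowski's integral inequality,
\[
\|V\|_2\le5\,\big\|\,\|V\|_{L^1(Z_1)}\big\|_{L^2(Z_2,\dots,Z_k)}\le5\,\big\|\,\|V\|_{L^2(Z_2,\dots,Z_k)}\big\|_{L^1(Z_1)}.
\]
Repeating this for each row proves the second inequality.
\end{proof}

The last lemma compares the best responses of one outsider in two boxes. The index $r$ will range over lines.

\begin{lemma}\label{lem:outsider}
Let $Y_{r,a}$ be independent copies of $Y$, where $r$ ranges over a finite set and $a\in[n]$. For probability vectors $\lambda$ and $\lambda'$, let $a^*$ maximize $\sum_r\lambda_rY_{r,a}$ and let $b^*$ maximize $\sum_r\lambda'_rY_{r,a}$.
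\begin{enumerate}
\item[(a)] If $a\ne b$, then $\Pr[a^*=a,\ b^*=b]\le\frac1{n(n-1)}$.
\item[(b)] If $\lambda_{r_0}=0$ and $0<\varepsilon\le\lambda'_{r_0}<1$ for some $r_0$, then $\Pr[a^*=b^*=a]\le(1-c\varepsilon)/n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The law of $(a^*,b^*)$ is invariant under relabelling the actions. This gives (a), and reduces (b) to showing that $\Pr[a^*\ne b^*]\ge c\varepsilon$.

Let $s$ be the standard deviation of $Y$, and put $U_a=\sum_{r\ne r_0}\lambda'_rY_{r,a}$. The $U_a$ are independent copies of a log-concave variable with standard deviation at most $s$. By~\eqref{eq:lc}, its hazard rate above its mean is at least $1/(8s)$. Also, the second largest $U_a$ is at least the mean with probability at least $e^{-2}$. Given the second largest value $u$, the largest is distributed as $U_1$ conditioned to exceed $u$. So the top two values are within $\varepsilon s$ of each other with probability at least $e^{-2}(1-e^{-\varepsilon/8})\ge c\varepsilon$.

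Now condition on all $Y_{r,a}$ with $r\ne r_0$. This determines $a^*$ and the $U_a$. On the event above, some $b\ne a^*$ has $U_b\ge U_{a^*}-\varepsilon s$. For both of our distributions, $\Pr[Y_{r_0,b}-Y_{r_0,a^*}>s]\ge1/5$. When this happens, $b$ beats $a^*$ under $\lambda'$.
\end{proof}

\section{Lower Bounds on the Expected Number of Equilibria}\label{sec:lower}

In this section we choose $\G$ and bound $F$ from below. Put $L=\ln n$. We assume that $n\ge n_0$ for a large constant $n_0$, and that $2\le k\le k_n$. All estimates are uniform in $k$. Note that $C^k=n^{o(1)}$, so factors exponential in $k$ will be harmless.

\subsection{Caps and Tilts}

For $t\ge0$ let $\Lambda(t)=\ln\E e^{tY}$. The \emph{tilted density} $f_t(x)=f(x)e^{tx-\Lambda(t)}$ is log-concave, with mean $m(t)=\Lambda'(t)$ and variance $\sigma(t)^2=\Lambda''(t)$. Put
\[
I(t)=tm(t)-\Lambda(t),\qquad w(t)=t\sigma(t).
\]
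Then $I'(t)=w(t)\sigma(t)$, and $I$ increases from $0$ to $\infty$.

Let $\theta=\sqrt{L/k}$ in the Gaussian case and $\theta=1$ in the uniform case. Set
\[
\eta=\frac1{300},\qquad h=L-\ln(k^{3/2}\theta),\qquad D=\frac hk.
\]
We have $(1-\eta)L\le h\le L$ and $D\ge\frac14\ln L$. Define $t_*<t_-<t_+$ by
\[
I(t_*)=(1-2\eta)D,\qquad I(t_\pm)=(1\pm\eta)D.
\]

\begin{lemma}\label{lem:tilts}
The following hold for $t_*\le t'\le t\le t_+$.
\begin{enumerate}
\item[(a)] $w(t)\asymp\theta$ and $\sigma(t')\ge\sigma(t)/2$.
\item[(b)] $\kappa:=\Lambda(t_-)-\Lambda(t_*)-(t_--t_*)m(t_*)$ tends to infinity with $n$.
\item[(c)] $\Lambda(2t)-2\Lambda(t)\le2I(t)$.
\item[(d)] $t_+/t_-\le e^D$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the Gaussian case $\Lambda(t)=I(t)=t^2/2$ and $\sigma=1$. So $w(t)=t\asymp\sqrt D$ and $\kappa=(t_--t_*)^2/2\asymp D$. Equality holds in (c), and $t_+/t_-\le2$.

In the uniform case $\Lambda(t)=\ln((1-e^{-t})/t)$. As $t\to\infty$,
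\[
m(t)=-t^{-1}+O(e^{-t}),\qquad \sigma(t)^2=t^{-2}+O(e^{-t}),\qquad I(t)=\ln t-1+o(1).
\]
This gives (a). It also gives $t_+/t_-=e^{2\eta D+o(1)}$ and $t_-/t_*=e^{\eta D+o(1)}$, so (d) holds and
$\kappa=t_-/t_*-1-\ln(t_-/t_*)+o(1)\to\infty$. Finally $\Lambda(2t)-2\Lambda(t)=\ln(t/2)+o(1)$, which gives (c).
\end{proof}

For a vector $\bt=(t_1,\dots,t_k)$, we apply $m$ and $w$ to each coordinate and put $I(\bt)=\sum_jI(t_j)$. Our caps will be the half-spaces $\{g_\bt\ge0\}$, where
\[
g_\bt(x)=\langle\bt,x-m(\bt)\rangle,\qquad \bt\in R:=\{\bt\in[t_-,t_+]^k:\ h\le I(\bt)\le h+1\}.
\]
Distinct vectors give distinct caps. Indeed, the vectors would have to be $\bt$ and $s\bt$ with $\langle\bt,m(s\bt)\rangle=\langle\bt,m(\bt)\rangle$, and $m$ is strictly increasing.

The product density $f_\bt=f_{t_1}\otimes\dots\otimes f_{t_k}$ satisfies $f^{\otimes k}=e^{-I(\bt)-g_\bt}f_\bt$. Under $f_\bt$, the variable $g_\bt$ is log-concave with mean $0$ and standard deviation $|w(\bt)|\asymp\theta\sqrt k$. Let $\varphi(\bt)$ be its density at $0$ under $f_\bt$, and let $\rho(\bt)$ be its density at $0$ under $f^{\otimes k}$. For $\bt\in R$, the bounds~\eqref{eq:lc} and the choice of $h$ give
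\begin{equation}\label{eq:rho}
\frac1{8|w(\bt)|}\le\varphi(\bt)\le\frac1{|w(\bt)|},\qquad \rho(\bt)=e^{-I(\bt)}\varphi(\bt)\asymp\frac kn.
\end{equation}
Similarly, under $f^{\otimes k}$ the cap has probability
\begin{equation}\label{eq:cap}
\Pr[g_\bt\ge0]\le\frac{e^{-I(\bt)}}{|w(\bt)|}\int_0^\infty e^{-s}\,ds\le\frac{Ck}n.
\end{equation}

Let $M$ be a $k\times k$ matrix whose rows $M_i$ lie on the hyperplane $\{g_\bt=0\}$. Standardize it by $X_{ij}=(M_{ij}-m(t_j))/\sigma(t_j)$. The rows $X_i$ lie in $w(\bt)^\perp$, which we identify isometrically with $\R^{k-1}$. Let $V=V(M,\bt)$ be the absolute determinant of the matrix with rows $(X_i,1)$.

Write $\Pr_\bt$ and $\E_\bt$ for the law under which the rows of $M$ are independent and conditioned to lie on $\{g_\bt=0\}$. It makes no difference whether we condition $f^{\otimes k}$ or $f_\bt$. Under $f_\bt$, a standardized row has density at most $1$, and its component along $w(\bt)$ has density at least $1/8$ at $0$. So its conditional density is at most $8$, and Lemma~\ref{lem:simplex} gives
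\begin{equation}\label{eq:V}
\E_\bt V\ge c^k\sqrt{k!},\qquad \E_\bt V^2\le25^k(\E_\bt V)^2.
\end{equation}

The following is a form of the affine Blaschke--Petkantschin formula.

\begin{lemma}\label{lem:area}
Let $M$ have independent entries distributed as $Y$. For every Borel function $\psi\ge0$,
\[
\E\sum_{\bt\in R:\ g_\bt(M_i)=0\ \forall i}\psi(M,\bt)=\int_R\rho(\bt)^k\,|w(\bt)|\prod_j\sigma(t_j)\ \E_\bt[V\psi]\,d\bt.
\]
\end{lemma}
\begin{proof}
Fix the first $k-1$ columns of $M$. The equations $g_\bt(M_i)=0$ express the last column as a smooth function of $\bt$. By implicit differentiation, its absolute Jacobian is $t_k^{-k}|\det(\partial g_\bt(M_i)/\partial t_j)|$. Now
\[
\frac{\partial g_\bt(M_i)}{\partial t_j}=M_{ij}-m(t_j)-t_j\sigma(t_j)^2=\sigma(t_j)\big(X_{ij}-w(t_j)\big).
\]
Take an orthonormal basis whose last vector is $w(\bt)/|w(\bt)|$. In this basis the row $X_i-w(\bt)$ becomes $(X_i,-|w(\bt)|)$. So the Jacobian equals $t_k^{-k}|w(\bt)|\,V\prod_j\sigma(t_j)$.

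Apply the area formula to the last column, and then integrate over the other columns. On the hyperplane, the measure $t_k^{-1}f^{\otimes k}(x)\,dx_1\cdots dx_{k-1}$ is $\rho(\bt)$ times the conditional law of a row. The identity follows.
\end{proof}

Accordingly, we define a measure on $R$ by
\[
d\nu=\rho(\bt)^k\,|w(\bt)|\prod_j\sigma(t_j)\ \E_\bt V\,d\bt.
\]

\subsection{Good Matrices}

Let $\mathcal E$ consist of the nonempty sets of cells of the form $[k]^2\setminus(S'\times T')$, where $S',T'\subseteq[k]$. When $k=3$, we also include the nine single cells. Then $|\mathcal E|\le5^k$, and each member has at least $k/3$ cells.

Call a $k\times k$ matrix $M$ \emph{good} if its rows are affinely independent and, for some $\bt\in R$,
\begin{enumerate}
\item[(G1)] $g_\bt(M_i)=0$ for every $i$;
\item[(G2)] $V(M,\bt)\le\bar V(\bt):=4\,\E_\bt V^2/\E_\bt V$;
\item[(G3)] $\sum_{(i,j)\in J}M_{ij}\ge|J|\,m(t_*)$ for every $J\in\mathcal E$.
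\end{enumerate}
The vector $\bt$ is then unique, and $M$ is positive with cap $\{g_\bt\ge0\}$. Let $\G$ be the family of good matrices. It is closed under permutations of rows and of columns.

Condition (G2) will control two cores with a small overlap, and (G3) two cores with a large overlap. We first check that imposing them costs little.

\begin{lemma}\label{lem:good}
We have $\gamma\ge\nu(R)/2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:area}, it suffices to show that each of (G2) and (G3) removes at most a quarter of $\E_\bt V$. Matrices with affinely dependent rows have $V=0$ and remove nothing. For (G2),
\[
\E_\bt[V;\,V>\bar V]\le\E_\bt V^2/\bar V=\E_\bt V/4.
\]

For (G3), fix $J\in\mathcal E$ and put $s=t_--t_*$. Consider row $i$, and let $J_i=\{j:(i,j)\in J\}$. Form $\bt'$ from $\bt$ by subtracting $s$ from the coordinates in $J_i$. Let $\varphi'$ be the density of $g_\bt$ at $0$ under $f_{\bt'}$. Then
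\[
\E_\bt\exp\Big(-s\sum_{j\in J_i}M_{ij}\Big)=\frac{\varphi'}{\varphi(\bt)}\exp\Big(\sum_{j\in J_i}\big(\Lambda(t_j-s)-\Lambda(t_j)\big)\Big).
\]
By Lemma~\ref{lem:tilts}(a), $g_\bt$ has standard deviation at least $|w(\bt)|/2$ under $f_{\bt'}$. So $\varphi'\le16\varphi(\bt)$. By convexity, $\Lambda(t_j-s)-\Lambda(t_j)\le\Lambda(t_*)-\Lambda(t_-)$. Multiplying over the rows and applying Markov's inequality,
\[
\Pr\nolimits_\bt\Big[\sum_{(i,j)\in J}M_{ij}<|J|\,m(t_*)\Big]\le16^ke^{-\kappa|J|}.
\]
Hence (G3) fails with probability at most $80^ke^{-\kappa k/3}$. By Cauchy--Schwarz and~\eqref{eq:V}, it removes at most $5^k(80^ke^{-\kappa k/3})^{1/2}\,\E_\bt V$. Since $\kappa\to\infty$, this is at most $\E_\bt V/4$.
\end{proof}

\begin{theorem}\label{thm:lower}
We have $\gamma\le C^k\pi$ and $F\ge(c\sqrt L)^{k-1}$. Moreover, if $k=k_n$, then $F\ge n$ and all weights of a good matrix are at least $L^{-2}$.
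\end{theorem}
\begin{proof}
By~\eqref{eq:cap}, the cap of a good matrix misses $n-k$ further rows with probability at least $(1-Ck/n)^{n}\ge c^k$. Thus $\pi\ge c^k\gamma$.

To bound $\nu(R)$, substitute $s_j=I(t_j)$, so that $\sigma(t_j)\,dt_j=ds_j/w(t_j)$. The region $R$ becomes the part of the cube $[(1-\eta)D,(1+\eta)D]^k$ on which $0\le\sum_j(s_j-D)\le1$. For a uniform point of this cube, that sum has a symmetric unimodal density supported on $[-\eta h,\eta h]$. So it lies in $[0,1]$ with probability at least $1/(2\eta h)$. Therefore
\[
\int_R\prod_j\sigma(t_j)\,d\bt\ \ge\ \Big(\frac c\theta\Big)^k\,\frac{(2\eta D)^{k-1}}k.
\]
Combining this with~\eqref{eq:rho}, \eqref{eq:V} and Lemma~\ref{lem:good},
\[
F\ \ge\ \Big(\frac nk\Big)^k\pi\ \ge\ c^k\sqrt{k!}\,\Big(\frac D\theta\Big)^{k-1}\ \ge\ \Big(\frac{cD\sqrt k}\theta\Big)^{k-1}.
\]
For both distributions $D\sqrt k/\theta\ge c\sqrt L$, which proves the bound on $F$.

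Now let $k=k_n$. Then $(c\sqrt L)^{k-1}=n^{3/2-o(1)}\ge n$. The weights are $t_j/\sum_rt_r$, which are at least $e^{-D}/k$ by Lemma~\ref{lem:tilts}(d). As $D\le\frac13\ln L$ and $k\le L$, this is at least $L^{-2}$.
\end{proof}

\section{Upper Bounds on the Failure Probability}\label{sec:upper}

We now apply Theorem~\ref{thm:suen} twice. When there are many actions, one pair of mixers is enough. When there are many players, we use many pairs.

\subsection{Upper Bound for Many Actions}

We keep the assumptions of Section~\ref{sec:lower}. The main task is to bound the probability that two overlapping cores are both good.

\begin{lemma}\label{lem:overlap}
Let $M$ and $M'$ be $k\times k$ submatrices of an array of independent copies of $Y$. Suppose that they share exactly $a\ge1$ rows and $b\ge1$ columns, where $(a,b)\ne(k,k)$. Let $q$ be the probability that both are good.
\begin{enumerate}
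\item[(a)] We have $q\le\gamma\,n^{-0.99(k^2-ab)/k}$.
\item[(b)] If $b\le k/2$, then $q\le C^k\gamma^2n^{3ab/k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The cells of $M'$ outside $M$ form a set $J\in\mathcal E$ of size $k^2-ab$, and their entries are independent of $M$. By Chernoff's bound, they satisfy (G3) with probability at most $e^{-|J|I(t_*)}$. It remains to note that $I(t_*)\ge(1-3\eta)L/k=0.99L/k$.

(b) Let $\xi$ be the shared block. We may place it in the first $a$ rows and $b$ columns of each matrix. Given $\xi$, the two matrices are independent and identically distributed. So $q=\E[P(\xi)^2]$, where $P(\xi)=\Pr[M\text{ is good}\mid\xi]$.

The block avoids the last column, so the change of variables in Lemma~\ref{lem:area} applies with $\xi$ fixed. Using (G2), it gives
\[
P(\xi)\le\int_R\rho(\bt)^{k-a}\prod_{i\le a}\rho_i(\bt)\ |w(\bt)|\prod_j\sigma(t_j)\ \bar V(\bt)\,d\bt,
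\]
where $\rho_i(\bt)$ is the density of $g_\bt(M_i)$ at $0$ given $\xi$.

To bound $\rho_i$, put $\bt''=(t_{b+1},\dots,t_k)$ and $U_i=\sum_{j\le b}t_j(\xi_{ij}-m(t_j))$. Then $\rho_i$ is the density of $g_{\bt''}$ at $-U_i$. Tilting the last $k-b$ coordinates and using~\eqref{eq:lc},
\[
\rho_i(\bt)\le\frac{e^{-I(\bt'')+U_i}}{|w(\bt'')|}=\frac{e^{-I(\bt)}}{|w(\bt'')|}\prod_{j\le b}e^{t_j\xi_{ij}-\Lambda(t_j)}\le C\rho(\bt)\prod_{j\le b}e^{t_j\xi_{ij}-\Lambda(t_j)}.
\]
The last step uses~\eqref{eq:rho} and $|w(\bt'')|\asymp|w(\bt)|$, which holds because $b\le k/2$. Also $\bar V\le C^k\E_\bt V$ by~\eqref{eq:V}. Hence
\[
P(\xi)\le C^k\int_R\ell_\bt(\xi)\,d\nu,\qquad\text{where}\quad \ell_\bt(\xi)=\prod_{i\le a,\ j\le b}e^{t_j\xi_{ij}-\Lambda(t_j)}.
\]
By Lemma~\ref{lem:tilts}(c), $\E[\ell_\bt(\xi)^2]\le e^{2(1+\eta)Dab}\le n^{3ab/k}$. Minkowski's inequality now gives $q\le C^k\nu(R)^2n^{3ab/k}$, and Lemma~\ref{lem:good} completes the proof.
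\end{proof}

\begin{theorem}\label{thm:actions}
Let $p\ge3$, $n\ge n_0$ and $2\le k\le k_n$. The probability that $E_\alpha$ fails for every box $\alpha$ with mixers $1$ and $2$ is at most $\exp(-c\min\{F^2,n^{1.6}\})$.
\end{theorem}
\begin{proof}
Here $\mu=F^2$. For boxes $\alpha=(S,T,z)$ and $\beta=(S',T',z')$, put $a=|S\cap S'|$ and $b=|T\cap T'|$. If $\alpha\sim\beta$, then either $z=z'$ and $a+b\ge1$, or $z$ and $z'$ differ in exactly one coordinate and $a,b\ge1$.

The fraction of $k$-sets that meet a given $k$-set in at least $a$ elements is at most $(k^2/n)^a$. Therefore
\begin{equation}\label{eq:delta}
\delta\le\mu\,n^{-(p-2)}\Big(\frac{2k^2}n+(p-2)n\cdot\frac{k^4}{n^2}\Big)\le\frac{3k^4\mu}{n^2}.
\end{equation}
To bound $\Delta$, we split the adjacent pairs into three classes. In each class we discard the requirement that the caps be empty. As $\gamma\le C^k\pi$, this costs only a factor $C^k$.

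\medskip\noindent\emph{Disjoint boxes.} The four cores are independent, so they are all good with probability $\gamma^4$. Condition on the cores. If $z=z'$, every outsider uses disjoint sets of lines in the two boxes. If $z\ne z'$, the same is true except for the one outsider whose action differs, and Lemma~\ref{lem:outsider}(a) applies to that player. Hence
\[
\Pr[E_\alpha\cap E_\beta]\le2\gamma^4n^{-2(p-2)}\le C^k\Pr[E_\alpha]\Pr[E_\beta].
\]
These pairs contribute at most $C^k\mu\delta\le\mu^2n^{-1.6}$.

\medskip
In the other two classes the boxes intersect, so $z=z'$ and $a,b\ge1$. The cores of player $1$ share an $a\times b$ block, and those of player $2$ share a $b\times a$ block. We keep the outsiders' conditions only for $\alpha$, which gives a factor $n^{-(p-2)}$.

\medskip\noindent\emph{Small overlap: $\max\{a,b\}\le k/20$.} Here $6ab/k\le0.15(a+b)$. Applying Lemma~\ref{lem:overlap}(b) to both players,
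\[
\Pr[E_\alpha\cap E_\beta]\le C^k\pi^4\,n^{0.15(a+b)}\,n^{-(p-2)}.
\]
There are $\binom nk^2n^{p-2}$ choices of $\alpha$, and at most $\binom nk^2(k^2/n)^{a+b}$ choices of $\beta$. These pairs contribute at most
\[
C^kF^4\sum_{a,b\ge1}\big(k^2n^{-0.85}\big)^{a+b}\le\mu^2n^{-1.6}.
\]

\noindent\emph{Large overlap: $\max\{a,b\}>k/20$.} Put $r=(k-a)+(k-b)\ge1$, and suppose by symmetry that $a\ge b$. Then $a>k/20$ and $k-b\ge r/2$. So
\[
\frac{2(k^2-ab)}k=r+\frac{a(k-b)+b(k-a)}k\ge\frac{41}{40}\,r.
\]
Applying Lemma~\ref{lem:overlap}(a) to both players gives $\Pr[E_\alpha\cap E_\beta]\le C^k\Pr[E_\alpha]\,n^{-1.01r}$. Given $\alpha$ and $r$, there are at most $(r+1)(kn)^r$ choices of $\beta$. These pairs contribute at most
\[
C^k\mu\sum_{r\ge1}(r+1)\big(kn^{-0.01}\big)^r\le\mu.
\]

Altogether $\Delta\le2\mu^2n^{-1.6}+\mu$. The result follows from this, \eqref{eq:delta} and Theorem~\ref{thm:suen}.
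\end{proof}

Theorem~\ref{thm:structure} now follows from Lemma~\ref{lem:geometry} and Theorems~\ref{thm:lower} and~\ref{thm:actions}.

\subsection{Upper Bound for Many Players}\label{sec:players}

We now allow every $n\ge2$, and choose $k$, $\G$ and a number $\varepsilon$ as follows.
\begin{itemize}
\item If $n\ge n_0$, take $k=k_n$, the good matrices, and $\varepsilon=L^{-2}$.
\item If $n<n_0$, take $k=2$, the positive matrices with both weights at least $1/4$, and $\varepsilon=1/4$.
\end{itemize}
In the second case, the event defining $\pi$ contains a nonempty open subset of the support. So $\pi>0$ for each of these finitely many $n$. Thus in both cases all weights are at least $\varepsilon$, and $F\ge cn$.

\begin{theorem}\label{thm:players}
If $n_0$ is large enough, there is a constant $p_0\ge n_0$ with the following property. Suppose that $n\ge n_0$ and $p>n^{1/4}$, or that $n<n_0$ and $p\ge p_0$. Then, for every set $\mathcal P$ of pairs of players, the probability that $E_\alpha$ fails for every box whose pair of mixers lies in $\mathcal P$ is at most $\exp(-|\mathcal P|F^2/2)$.
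\end{theorem}
\begin{proof}
We may assume that $\mathcal P$ is nonempty. Now $\mu=|\mathcal P|F^2$, and there are at most $p^2n^{2k+p-2}$ boxes. A box adjacent to $\alpha$ is determined by its mixers, its two supports, and a profile that differs in at most one coordinate from a profile of $\alpha$. So $\alpha$ has at most $W=p^3k^2n^{2k+1}$ neighbours, and $\delta\le Wn^{-(p-2)}$.

Let $\alpha\sim\beta$. Condition on the payoffs of the at most four players who mix in either box, and suppose that all four cores lie in $\G$. This fixes the weights. At least $p-4$ players are outsiders in both boxes. Their conditions are independent, and each holds with probability at most $1/n$.

By adjacency, all but at most one of these players have the same action in $\alpha$ and in $\beta$. Let $l$ be such a player. The two boxes are distinct, have $k^2$ profiles each, and agree in coordinate $l$. Hence some $l$-line meets $\beta$ but not $\alpha$, and its weight in $\beta$ lies in $[\varepsilon^2,1)$. By Lemma~\ref{lem:outsider}(b), player $l$ satisfies both conditions with probability at most $(1-c\varepsilon^2)/n$. Therefore
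\[
\Pr[E_\alpha\cap E_\beta]\le n^{-(p-4)}(1-c\varepsilon^2)^{p-5},\qquad\text{and so}\qquad \Delta\le p^2n^{2k+2}\,W\,(1-c\varepsilon^2)^{p-5}.
\]

If $n\ge n_0$ and $p>n^{1/4}$, then $\varepsilon^2\ge(4\ln p)^{-4}$ and $n^k\le\exp(16\ln^2p)$. So these bounds on $\delta$ and $\Delta$ tend to zero as $p\to\infty$, uniformly in $n$. As $p>n_0^{1/4}$ and $F\ge1$, a large enough $n_0$ ensures that $\delta\le1/3$ and $\Delta\le F^2/4$.

With $n_0$ now fixed, the same two inequalities hold for $n<n_0$ once $p$ is at least some constant $p_0$. In either case the minimum in Theorem~\ref{thm:suen} equals $\mu/2$.
\end{proof}

\section{Upper Bound on the Running Time}\label{sec:time}

For the rare games in which our search fails, we use the following result of Basu, Pollack and Roy~\cite{BPR}. Given $s$ real polynomials of degree at most $d$ in $r$ variables, one can compute a point in every nonempty set defined by a sign condition on them, together with the signs. This takes $s^{r+1}d^{O(r)}$ arithmetic operations and comparisons. The points are represented exactly, as algebraic numbers over the coefficients.

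The equilibria of a game form a nonempty set~\cite{Nash}. It is defined by $O(pn)$ polynomial conditions of degree at most $p$ in $pn$ variables. So an exact equilibrium can always be found in time $\exp(O(pn\ln(pn)))$.

For $n\ge n_0$, fix a threshold $\tau$, depending only on $n$, with
\[
n^{-0.32}\le\Pr[Y\ge\tau]\le n^{-0.3}.
\]
The algorithm has three phases, and stops as soon as it finds an equilibrium.
\begin{enumerate}
\item If $n\ge n_0$, do the following for each profile $z$ of players $3,\dots,p$. Form the bipartite graph in which action $i$ of player $1$ is joined to action $j$ of player $2$ when both $u_1(i,j,z)\ge\tau$ and $u_2(i,j,z)\ge\tau$. Test the box of every copy of $K_{3,3}$ in this graph.
\item Take $k$ as in Section~\ref{sec:players}. For each pair of players in turn, starting with $\{1,2\}$, test every box with these mixers and with supports of size $k$.
\item Run the algorithm of~\cite{BPR}.
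\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output is always an exact equilibrium. Games with $n<n_0$ and $p<p_0$ have bounded size, so we exclude them. We bound the expected cost of each phase.

\medskip\noindent\emph{Phase 1.} Fix $z$. The edges appear independently, each with probability $q\le n^{-0.6}$, and the graph is built in time $O(n^2)$. For each row and each pair of its neighbours, append the row to a list kept for that pair of columns. This takes expected time $O(n^2+n^3q^2)=O(n^2)$.

Next, for each pair of columns and each triple of rows on its list, scan the neighbours of the first row to find all possible third columns. This takes expected time $O(n^2+n^5q^6(1+nq))=O(n^2)$. The expected number of copies of $K_{3,3}$ is at most $n^6q^9\le n^{0.6}$, and each is tested in time $O(pn)$. Summing over $z$, the phase has expected cost $O(pn^p)=O(N)$.

Consider the good matrices for $k=3$. By (G3), all their entries are at least $m(t_*)$. Since
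\[
\Pr[Y\ge m(t_*)]\le e^{-I(t_*)}\le n^{-0.33},
\]
we have $\tau<m(t_*)$. So Phase 1 tests every box with mixers $1$ and $2$ whose cores are good. By Theorems~\ref{thm:lower} and~\ref{thm:actions}, it fails with probability at most $e^{-cL^2}$.

\medskip\noindent\emph{Phase 2.} Each pair of players costs $O(n^{2k+p-2}k^2pn)=O(Nn^{2k})$ in the worst case. Let $H$ be the expected number of pairs examined.

If $n<n_0$, then $n^{2k}$ is bounded. By Theorem~\ref{thm:players}, the first $j$ pairs all fail with probability at most $e^{-cj}$, so $H=O(1)$.

If $n\ge n_0$ and $p\le n^{1/4}$, then $H\le\sqrt n\,e^{-cL^2}$. If $n\ge n_0$ and $p>n^{1/4}$, then Theorem~\ref{thm:players} gives
\[
H\le\sum_{j\ge0}\min\{e^{-cL^2},e^{-j/2}\}\le Ce^{-cL^2/2}.
\]
For $n\ge n_0$ we have $n^{2k}=\exp(O(L^2/\ln L))$, so $Hn^{2k}=O(1)$ in both cases. Thus the phase has expected cost $O(N)$.

\medskip\noindent\emph{Phase 3.} Suppose that $n\ge n_0$ and $p\le n^{1/4}$. Since $F\ge n$ when $k=k_n$, Theorem~\ref{thm:actions} shows that this phase is reached with probability at most $\exp(-cn^{1.6})$. Its cost is $\exp(O(n^{5/4}L))$.

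In the remaining cases, apply Theorem~\ref{thm:players} to all $\binom p2$ pairs. As $F\ge cn$, the phase is reached with probability at most $\exp(-cp^2n^2)$. Its cost is $\exp(O(pn\ln(pn)))$. Either way, the expected cost is $O(1)$.
\end{proof}

\section{Conclusion}

A random game with three or more players nearly always has an equilibrium in which just two players randomize. As a result, it can be solved exactly in expected linear time. We have not tried to optimize the constants, which are large.

Our argument needs a third player. Outsiders spread the candidate equilibria over many subgames, and this produces the factor $n^{-2}$ in~\eqref{eq:delta}. With two players the factor would be $n^{-1}$, which is too weak to pay for an exponential-time fallback.

Two extensions seem natural. One is to multiplayer games in which the players have very different numbers of actions. The other is to heavy-tailed payoffs, for which the tilts of Section~\ref{sec:lower} are unavailable.

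\end{document}
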